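# Rigidity of the inner automorphisms of $F_3$ in two classes of Hilbert space actions, with a lemma on Dirichlet forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a unitary representation of $\mathrm{Aut}(F_3)$ with almost invariant vectors has a nonzero vector fixed by all inner automorphisms, provided that a free factor of rank two has a spectral gap. We also prove that the inner automorphisms have almost fixed points in every affine isometric action in which a Nielsen move is semisimple. These are partial results toward relative property (T) for $(\mathrm{Aut}(F_3),\mathrm{Inn}(F_3))$, which we do not prove in full. Both rest on a superharmonicity lemma for Dirichlet forms.

## 1. Introduction

The automorphism group of the free group $F_n$ acts on the generating $n$-tuples of any group $G$. Permutations, inversions and the *Nielsen move*
$$(g_1,\dots,g_{n-1},g_n)\longmapsto(g_1,\dots,g_{n-1},g_ng_1)$$
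generate this action, and the inner automorphisms act by simultaneous conjugation. Property (T) for $\mathrm{Aut}(F_n)$ makes the resulting *Nielsen graphs* expanders when $G$ is finite [LP]. It is also relevant to their non-amenability when $G$ is infinite [MN].

Property (T) is known for $n\ge4$ [KNO, KKN, Nit]. It fails for $n=3$, because a finite-index subgroup of $\mathrm{Out}(F_3)$ surjects onto a nonabelian free group [GL]. Several results suggest that this failure does not involve the inner automorphisms:

- They have virtually unipotent image in every finite-dimensional complex representation [Han], which extends work of Formanek and Procesi [FP].
- The quotients of $\mathrm{Aut}(F_3)$ in which $\mathrm{IA}_3$ becomes nilpotent have property (T) [Now].
- Every map exhibiting the largeness of $\mathrm{Aut}(F_3)$ factors through the corresponding subgroup of $\mathrm{Out}(F_3)$ [RVI].

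The last of these papers puts forward the following statement.

**Conjecture 1.1.** *The pair $(\mathrm{Aut}(F_3),\mathrm{Inn}(F_3))$ has relative property (T).*

This says that every unitary representation with almost invariant vectors has a nonzero $\mathrm{Inn}(F_3)$-invariant vector. Equivalently, $\mathrm{Inn}(F_3)$ has a fixed point in every affine isometric action on a Hilbert space.

We fall short of the full conjecture. Our first result (Theorem 4.1) proves it for all representations, of any dimension, in which a free factor of rank two has a spectral gap. Our second (Theorem 4.4) gives almost fixed points in every affine action in which a Nielsen move attains its minimal displacement. We deduce relative property (T), or property (T), for two classes of quotients of $\mathrm{Aut}(F_3)$ (Corollary 4.5), and an expansion bound for Nielsen graphs of triples (Corollary 4.6).

Several ideas in the proofs have earlier sources. Degenerating a surface into pairs of pants is the method of [BPS], and it is applied to free groups in [RVI, Han]. Our analytic lemma is a relative of the subharmonicity of Hodge norms [For] and of energy [Tol]. The limiting argument in Theorem 4.1 is a noncommutative version of Burger's argument for $\mathrm{SL}_2(\mathbb Z)\ltimes\mathbb Z^2$ [Bur]. The two relations we use among automorphisms come from [FP] and [Ger]; see also [Bri].

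Section 2 collects background and describes the surface we use. Section 3 proves the lemma on Dirichlet forms (Lemma 3.2). Section 4 proves the main results.

## 2. Automorphisms of $F_3$ and actions on Hilbert spaces

### 2.1. Free factors and Nielsen moves

Write $F=\langle a,b,c\rangle$, $\Gamma=\mathrm{Aut}(F)$ and $A=\langle a,b\rangle$. We identify $F$ with $\mathrm{Inn}(F)$, so that $\varphi w\varphi^{-1}=\varphi(w)$.

For $w\in A$, let $\rho_w$ fix $a,b$ and send $c$ to $cw$. Then $w\mapsto\rho_w$ is a homomorphism, its image commutes with $A$, and
$$c^{-1}\rho_wc=w\rho_w.\tag{2.1}$$
We call $\rho_a$ *the Nielsen move*. It is conjugate in $\Gamma$ to $\rho_b$ and to $\rho_{ab}$.

The automorphism $\theta\colon(a,b,c)\mapsto(a,ba,ca^2)$ commutes with $a$, and
$$b^{-1}\theta b=a\theta,\qquad c^{-1}\theta c=a^2\theta.\tag{2.2}$$

### 2.2. Actions on Hilbert spaces

Hilbert spaces are real, and a complex one is regarded as real.

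*Spectral gaps.* Let $\pi$ be an orthogonal representation on $H$. For a subgroup $K$, let $P_K$ be the projection onto the space $H^K$ of $K$-invariant vectors. We say that $A$ *has a spectral gap*, with constant $\kappa$, if
$$\|x-P_Ax\|^2\le\kappa\big(\|\pi(a)x-x\|^2+\|\pi(b)x-x\|^2\big)\qquad(x\in H).$$
Invariant vectors are allowed.

*Affine actions.* We write $\pi$ for the linear part of an affine isometric action. A finitely generated group has *almost fixed points* if its generators move some point by arbitrarily little.

The *drift* of an isometry $g$ is $d(g)=\lim_k(g^kx-x)/k$. It is the projection of $gx-x$ onto $H^g$, for any $x$. We have $d(hgh^{-1})=\pi(h)d(g)$. If $g$ and $h$ commute, then $\pi(h)$ fixes $d(g)$, and hence $d(gh)=d(g)+d(h)$.

We call $g$ *semisimple* if the set
$$\operatorname{Min}(g)=\{x:gx=x+d(g)\}=\{x:\|gx-x\|\le\|d(g)\|\}$$
is nonempty. This set is a closed affine subspace, invariant under every isometry that commutes with $g$.

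**Lemma 2.1.** *In every affine isometric action of $\Gamma$ we have $d(a)=0$. If $\rho_a$ is semisimple, then $a$ has a fixed point.*

*Proof.* By (2.2), the vectors $d(\theta)$, $d(\theta)+d(a)$ and $d(\theta)+2d(a)$ have equal norms. Hence $d(a)=0$.

If $\rho_a$ is semisimple, then so is $a\rho_a$, by (2.1). The projection onto $\operatorname{Min}(\rho_a)$ commutes with $a\rho_a$ and does not increase distances. It therefore carries a point of $\operatorname{Min}(a\rho_a)$ to a point $x$ lying in both minimal sets. Then $ax=x+d(a\rho_a)-d(\rho_a)=x$. ∎

### 2.3. The pillowcase

Let $S$ be the quotient of $\mathbb R^2\smallsetminus\frac12\mathbb Z^2$ by the maps $p\mapsto\pm p+v$, $v\in\mathbb Z^2$. It is a sphere with four punctures. It is obtained from $(\mathbb R/\mathbb Z)\times[0,\frac12]$ by folding each boundary circle and deleting the four corners. We scale the area measure to have total mass one.

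The pairs of pants $S_0=\{y<\frac12\}$ and $S_1=\{y>0\}$ meet in a cylinder $C$. Fix a lift $\tilde C$ in the universal cover $\tilde S$, contained in lifts $\tilde S_0$ and $\tilde S_1$. Identify the deck group with $F$ so that these three sets have stabilizers
$$\langle ab\rangle,\qquad A_0=A,\qquad A_1=\langle ab,c\rangle,$$
and so that the punctures correspond to $a,b$ and to $c,abc$. The automorphism $(a,b,c)\mapsto(ab,c,a)$ carries $A_0$ to $A_1$. The rectangle $D=(0,1)\times(0,\frac12)\subset\tilde C$ is a fundamental domain.

Given an affine isometric action of $\Gamma$ on $H$, possibly linear, call $v\colon\tilde S\to H$ *admissible* if it is smooth and $F$-equivariant and $dv$ has compact support modulo $F$. For $\tau$ in the upper half-plane $\mathbb H$, put
$$q_\tau(v)=\frac1{\operatorname{Im}\tau}\int_D\|\tau\,\partial_xv-\partial_yv\|^2,$$
where the norm is that of the complexification. This is the Dirichlet energy for the metric $|dx+\tau\,dy|^2/\operatorname{Im}\tau$.

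**Lemma 2.2.** *There is an absolute constant $C_0$ such that, if $v$ is admissible and $x$ is its mean over $D$, then*
$$\int_D\|v-x\|^2+\sum_{g\in\{a,b,c\}}\|gx-x\|^2\le C_0\,q_i(v).$$

*Proof.* The mean of $v$ over $gD$ is $gx$. Suppose that $gD$ and $D$ share a side. Apply the Poincaré inequality to $D$, to $gD$, and to a small disc straddling that side. The finitely many such $g$ generate $F$, and the claim follows. ∎

*Modular symmetry.* A matrix $M\in\mathrm{SL}_2(\mathbb Z)$ induces an area-preserving diffeomorphism of $S$. A lift $\tilde M$ normalizes $F$ and so determines some $\varphi\in\Gamma$. The map $v^M=\varphi\circ v\circ\tilde M^{-1}$ is again admissible, and
$$q_\tau(v^M)=q_{\tau M}(v),\qquad\text{where }\ \tau M=\frac{m_{12}+m_{22}\tau}{m_{11}+m_{21}\tau}.\tag{2.3}$$
The maps $\tau\mapsto\tau M$ are exactly the modular transformations.

## 3. Dirichlet forms: a superharmonicity lemma

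Let $W$ be a real vector space, and let $X,Y$ be linear maps from $W$ to a real Hilbert space $\mathcal L$. Put
$$q_\tau(w)=\|\tau Xw-Yw\|^2/\operatorname{Im}\tau.$$
If $\delta$ is the hyperbolic distance from $\tau$ to $\tau'$, then
$$e^{-\delta}q_\tau\le q_{\tau'}\le e^{\delta}q_\tau.\tag{3.1}$$
We call $(X,Y)$ *isotropic* if $\langle Xv,Yw\rangle=\langle Yv,Xw\rangle$ for all $v,w\in W$.

**Example 3.1.** Take $W=\mathbb R^2$ and $\mathcal L=\mathbb R$, with $X,Y$ the two coordinates. The squared dual norm of $X$ with respect to $q_\tau$ is $1/\operatorname{Im}\tau$, which is strictly subharmonic. On the line $Y=tX$, which is isotropic, it is instead the harmonic function $\operatorname{Im}\tau/|\tau-t|^2$.

**Lemma 3.2.** *Let $(X,Y)$ be isotropic, let $f$ be a linear functional on $W$, and let $N$ be a positive semidefinite quadratic form on $W$. Then*
$$h(\tau)=\sup_{w\in W}\big(2f(w)-q_\tau(w)-N(w)\big)$$
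*is either identically $+\infty$, or is continuous and superharmonic on $\mathbb H$.*

*Proof.* The number $h(\tau)$ is the squared dual norm of $f$ for the form $q_\tau+N$. By (3.1), we may assume that $h$ is finite and continuous. It suffices to find, for each $\tau_0$, a harmonic function that majorizes $h$ and equals it at $\tau_0$.

If $\tau_0=\sigma+iT$, replace $(X,Y)$ by $(T^{1/2}X,\,T^{-1/2}(Y-\sigma X))$ and $\tau$ by $(\tau-\sigma)/T$. This reduces us to $\tau_0=i$.

Pass to the Hausdorff completion of $W$ for $q_i+N$; the maps $X,Y$ extend and remain isotropic. There is a vector $g$ with $f(w)=q_i(w,g)+N(w,g)$, and $h(i)=q_i(g)+N(g)$. Since $2N(w,g)-N(w)\le N(g)$,
$$h(\tau)\le N(g)+\sup_w\big(2q_i(w,g)-q_\tau(w)\big).\tag{3.2}$$

Put $Z=X+iY$ and $Z'=X-iY$. Isotropy gives the following equality of Hermitian products:
$$\langle Zv,Zw\rangle=q_i(v,w)=\langle Z'v,Z'w\rangle.$$
So $Zw\mapsto Z'w$ extends to a partial isometry of $\mathcal L_{\mathbb C}$. That dilates to a unitary $U$ on $\mathcal L_{\mathbb C}\oplus\mathcal L_{\mathbb C}$ satisfying $UZ=Z'$.

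Let $\mu=(\tau-i)/(\tau+i)$. Since $2(\tau X-Y)=(\tau+i)Z+(\tau-i)Z'$, we have
$$q_\tau(w)=\frac{\|(1+\mu U)Zw\|^2}{1-|\mu|^2}.$$
Completing the square bounds the supremum in (3.2) by
$$(1-|\mu|^2)\,\big\|(1+\bar\mu U^*)^{-1}Zg\big\|^2=\int_{|z|=1}\frac{1-|\mu|^2}{|1+\mu z|^2}\,d\nu(z),$$
where $\nu$ is the spectral measure of $U$ at $Zg$. This Poisson integral is harmonic in $\mu$, and it equals $q_i(g)$ at $\mu=0$. ∎

We will combine this lemma with the following observation.

**Lemma 3.3.** *No continuous, superharmonic, modular-invariant function on $\mathbb H$ tends to $+\infty$ as $\operatorname{Im}\tau\to\infty$ in the strip $|\operatorname{Re}\tau|\le\frac12$.*

*Proof.* Such a function attains a minimum on the standard fundamental domain, and hence on $\mathbb H$. By the minimum principle it is constant, a contradiction. ∎

For $T\ge1$ and $|\sigma|\le\frac12$, the point $\sigma+iT$ lies within distance $1$ of $iT$. In both applications below it will therefore suffice to examine the imaginary axis.

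## 4. Main results

We begin with linear representations.

**Theorem 4.1.** *Let $\pi$ be an orthogonal representation of $\Gamma$ in which $A$ has a spectral gap. If $\pi$ has almost invariant vectors, then it has a nonzero $F$-invariant vector.*

*Proof.* Suppose that $H^F=0$ and that $(\xi_k)$ is a sequence of almost invariant unit vectors. We construct a function of the kind that Lemma 3.3 forbids. Below, $C$ denotes constants depending only on $\kappa$.

**The Laplacians.** Let $\mathcal H$ be the Hilbert space of equivariant maps $\tilde S\to H$ that are square integrable on $D$. Let $W\subset\mathcal H$ be the dense subspace of admissible maps. The form $q_\tau$ on $W$ is closable; let $\Delta_\tau$ be the associated self-adjoint operator. Lemma 2.2, (3.1) and the assumption $H^F=0$ show that $\ker\Delta_\tau=0$.

For $\eta,\eta'\in W$, the one-form $\langle\eta,d\eta'\rangle$ descends to $S$ and has compact support. By Stokes' theorem, $(\partial_x,\partial_y)$ is isotropic on $W$. Lemma 3.2 now shows that, for each $s>0$ and $\zeta\in\mathcal H$,
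$$G_\tau(s,\zeta):=\langle(\Delta_\tau+s)^{-1}\zeta,\zeta\rangle=\sup_{\eta\in W}\big(2\langle\zeta,\eta\rangle-q_\tau(\eta)-s\|\eta\|^2\big)$$
is superharmonic in $\tau$. Define
$$L_{\tau,\tau'}(\zeta)=\int_0^\infty\big(G_\tau(s,\zeta)-G_{\tau'}(s,\zeta)\big)\,ds.$$
For $r>0$ and real $\delta$ we have
$$\int_0^\infty\Big(\frac1{e^{-\delta}r+s}-\frac1{r+s}\Big)ds=\delta.$$
Together with (3.1) and the spectral theorem, this shows that the integral defining $L_{\tau,\tau'}$ converges absolutely. It also shows that $L_{\tau,\tau'}$ is a bounded quadratic form, of norm at most the distance from $\tau$ to $\tau'$.

**Test maps.** For $x\in H$, put $|x|^2=\sum_{g\in\{a,b,c\}}\|\pi(g)x-x\|^2$. The groups $A_0$ and $A_1$ are conjugate in $\Gamma$, so both have a spectral gap. Hence $\|x-P_{A_j}x\|\le C|x|$ for $j=0,1$.

Fix a smooth function $\chi\colon[0,\frac12]\to[0,1]$ that equals $0$ near $0$ and $1$ near $\frac12$. On $\tilde C$, set
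$$\eta_x=(1-\chi(y))\,P_{A_0}x+\chi(y)\,P_{A_1}x.$$
Its values are fixed by $ab$, and near either edge of $\tilde C$ they are fixed by the corresponding group $A_j$. It therefore extends to an element of $W$. Since $\partial_x\eta_x=0$, we have
$$q_{iT}(\eta_x)\le C|x|^2/T,\qquad\|\eta_x-x\|\le C|x|\ \text{ on }D.\tag{4.1}$$
Given $\eta\in W$, let $x$ be its mean over $D$ and put $\eta'=\eta_x$. Lemma 2.2 and (4.1) give
$$q_{iT}(\eta')\le\frac CT\,q_i(\eta),\qquad\|\eta'-\eta\|^2\le C\,q_i(\eta).\tag{4.2}$$

**The limit function.** Put $\zeta_k=\eta_{\xi_k}/\|\eta_{\xi_k}\|$. Then $q_\tau(\zeta_k)\to0$ for every $\tau$.

Moreover, $\|\zeta_k^M-\zeta_k\|\to0$ for each $M\in\mathrm{SL}_2(\mathbb Z)$. To see this, use (4.1) to replace $\zeta_k$ by the equivariant map equal to $\xi_k$ on $D$. For that map, the squared norm in question is
$$\sum_{g\in F}\operatorname{area}(D\cap\tilde MgD)\,\|\pi(\varphi g)\xi_k-\xi_k\|^2,$$
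which tends to zero by dominated convergence.

The functions $u_k(\tau)=L_{\tau,i}(\zeta_k)$ are $1$-Lipschitz and vanish at $i$. They are superharmonic by Fubini's theorem. After passing to a subsequence, they converge locally uniformly to a $1$-Lipschitz superharmonic function $u$.

By (2.3), $L_{\tau M,iM}(\zeta)=L_{\tau,i}(\zeta^M)$. In the limit this gives
$$u(\tau M)-u(iM)=u(\tau).$$
Thus $M\mapsto u(iM)$ is a homomorphism $\mathrm{SL}_2(\mathbb Z)\to\mathbb R$. It must vanish, so $u$ is modular-invariant.

**Growth in the cusp.** Fix $T\ge1$ and put $\lambda=C/T$, with $C$ as in (4.2). Choose $s_0\in(0,1]$ such that $2C\sqrt{s_0}\le\lambda$ and $2\sqrt{s_0}+Ts_0\le1$. For $s\le s_0$, a unit vector $\zeta$ and $\eta\in W$, the second inequality in (4.2) gives
$$2\langle\zeta,\eta'\rangle\ge2\langle\zeta,\eta\rangle-\lambda q_i(\eta)-T,\qquad s\|\eta'\|^2\le s(1+\sqrt s)\|\eta\|^2+\lambda q_i(\eta).$$
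Use $\eta'$ in the supremum defining $G_{iT}$, and then optimize over $\eta$. This yields
$$\begin{aligned}G_{iT}(s,\zeta)&\ge\big\langle(3\lambda\Delta_i+s(1+\sqrt s))^{-1}\zeta,\zeta\big\rangle-T\\&\ge\big\langle(3\lambda\Delta_i+s)^{-1}\zeta,\zeta\big\rangle-s^{-1/2}-T.\end{aligned}$$
For $r>0$ we have
$$\int_0^{s_0}\Big(\frac1{3\lambda r+s}-\frac1{r+s}\Big)ds\ge-\log(3\lambda)-\frac r{s_0}.$$
So the range $s\le s_0$ contributes at least $-\log(3\lambda)-1-q_i(\zeta_k)/s_0$ to $u_k(iT)$.

For $s\ge s_0$, the choice $\eta=\zeta_k/s$ gives $G_{iT}(s,\zeta_k)\ge s^{-1}-s^{-2}q_{iT}(\zeta_k)$, while $G_i(s,\zeta_k)\le s^{-1}$. So this range contributes at least $-q_{iT}(\zeta_k)/s_0$.

Letting $k\to\infty$, we obtain $u(iT)\ge\log(T/3C)-1$. Since $u$ is Lipschitz, this contradicts Lemma 3.3. ∎

We turn to affine actions. The next proposition is purely group-theoretic, and its first part needs no hypothesis.

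**Proposition 4.2.** *Let $\Gamma$ act by affine isometries on $H$.*

1. *The group $A$ has almost fixed points.*
2. *If $\rho_a$ is semisimple, then for every $\varepsilon>0$ there are fixed points of $a$, of $b$ and of $ab$ within distance $\varepsilon$ of one another.*

*Proof.* Consider three actions of $A$: the action $\alpha(w)=w$, the action $\beta(w)=\rho_w$ that commutes with it, and their product $\alpha\beta$. By (2.1), $\alpha\beta$ is conjugate to $\beta$.

For an action $\gamma$ of $A$, define
$$e_1(\gamma)=\inf_x\sum_w\|\gamma(w)x-x\|^2,\qquad e_2(\gamma)=\inf_x\sum_w\operatorname{dist}\big(x,\operatorname{Min}\gamma(w)\big)^2,$$
where $w$ runs over $\{a,b,ab\}$. Under the hypothesis of (2), Lemma 2.1 shows that $e_2$ is finite for all three actions, and that $\operatorname{Min}\alpha(w)$ is the fixed set of $w$. So it suffices to show that $e(\alpha)=0$, with $e=e_1$ in (1) and $e=e_2$ in (2). Both functionals are invariant under conjugation and additive over orthogonal products of actions.

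We first claim that $e(\gamma)=0$ whenever $\gamma$ commutes with a group $R$ of isometries whose linear part has no nonzero invariant vector. Choose a point $x$. Put $v_w=\gamma(w)x-x$ in the case of $e_1$, and $v_w=p_w-x$ with $p_w\in\operatorname{Min}\gamma(w)$ in the case of $e_2$.

Replace $x$, and each $p_w$, by the same convex combination of its $R$-translates. This replaces the triple $(v_w)\in H^3$ by that convex combination of its linear translates. The vector of least norm in the closed convex hull of those translates is invariant, hence zero. This proves the claim.

Let $H^\alpha$ and $H^\beta$ be the invariant vectors of the two linear parts. The projections onto these subspaces commute. So $H=H_0\oplus H_1\oplus H_2\oplus H_3$, where
$$H_0=H^\alpha\cap H^\beta,\qquad H_1=H^\beta\ominus H_0,\qquad H_2=H^\alpha\ominus H_0,$$
and all three actions split accordingly. By the claim, $e(\alpha)$ vanishes on $H_2\oplus H_3$, and $e(\beta)$ vanishes on $H_1\oplus H_3$.

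On $H_0$, the action $\alpha$ is by translations, and these are trivial by Lemma 2.1. On $H_1$, the action $\beta$ is by translations that commute with $\alpha$, so it is trivial. For the same reason $\alpha$ is trivial on $H_2$. Hence $\alpha\beta=\alpha$ on $H_1$ and $\alpha\beta=\beta$ on $H_0\oplus H_2$. Therefore
$$e(\beta)=e(\alpha\beta)\ge e(\alpha)+e(\beta),$$
and $e(\alpha)=0$. ∎

**Proposition 4.3.** *Let $\Gamma$ act by affine isometries on $H$. Suppose that for every $\varepsilon>0$ there are fixed points of $a$, $b$ and $ab$ within distance $\varepsilon$ of one another. Then $F$ has almost fixed points.*

*Proof.* Let $E(\tau)$ be the infimum of $q_\tau$ over admissible maps. We first show that admissible maps exist and that $E(iT)\to0$ as $T\to\infty$.

Energy is conformally invariant. For $T>4$, the surface $S$ with parameter $iT$ consists of two pairs of pants $\Sigma_0=\{y\le1/T\}$ and $\Sigma_1=\{y\ge\frac12-1/T\}$, joined by a cylinder of modulus $T/2-2$. The conformal types of $\Sigma_0$ and $\Sigma_1$ do not depend on $T$.

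Choose fixed points $p_a,p_b,p_{ab}$ within $\varepsilon$ of one another. Cover $\Sigma_0$ by disjoint neighbourhoods of the two punctures and of the boundary, together with finitely many small discs in its interior. On the lifts of the three neighbourhoods, take the corresponding translates of $p_a,p_b,p_{ab}$ as constant values. On the lifts of the discs, take translates of $p_a$.

A fixed partition of unity combines these constants into a smooth $A_0$-equivariant map on the lift of $\Sigma_0$. This map is locally constant near the punctures and the boundary. Only a fixed finite set of translates occurs on a fundamental domain, and these lie within $O(\varepsilon)$ of $p_a$. Its energy is therefore $O(\varepsilon^2)$.

Conjugating the hypothesis by $(a,b,c)\mapsto(ab,c,a)$, we obtain the same construction on $\Sigma_1$, with boundary value some fixed point $p'$ of $ab$. On the cylinder, interpolate along the segment from $p_{ab}$ to $p'$, which $ab$ fixes pointwise. The result is admissible, and
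$$E(iT)=O(\varepsilon^2)+O\big(\|p_{ab}-p'\|^2/T\big).$$
Letting $T\to\infty$ and then $\varepsilon\to0$ gives $E(iT)\to0$.

Now fix an admissible map $u$. Let $W$ consist of the pairs $(t,tu+\eta)$, where $t\in\mathbb R$ and $\eta$ is admissible for the linear action $\pi$. The form
$$B(v,v')=\int_D\big(\langle\partial_xv,\partial_yv'\rangle-\langle\partial_yv,\partial_xv'\rangle\big)$$
is alternating, so $B(u,u)=0$. Also $B(\eta,v')=0$, by Stokes' theorem applied to the compactly supported form $\langle\eta,dv'\rangle$ on $S$. Hence $(\partial_x,\partial_y)$ is isotropic on $W$.

Apply Lemma 3.2 with $f(t,v)=t$ and $N=0$, so that $h=1/E$. If $E(i)>0$, then $1/E$ is finite and superharmonic. It is modular-invariant by (2.3), and it tends to infinity in the cusp by the first part of the proof and (3.1). This contradicts Lemma 3.3.

Thus $E(i)=0$, and Lemma 2.2 provides almost fixed points for $F$. ∎

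**Theorem 4.4.** *Let $\Gamma$ act by affine isometries on a Hilbert space. If the Nielsen move is semisimple, or if $A$ has a spectral gap in the linear part, then $F$ has almost fixed points.*

*Proof.* In the first case, combine Propositions 4.2(2) and 4.3.

In the second case, $A$ has almost fixed points by Proposition 4.2(1). So it acts trivially on the factor $H^A$. On the orthogonal factor, the spectral gap makes any sequence of almost fixed points a Cauchy sequence. Hence $A$ has a fixed point, and Proposition 4.3 applies. ∎

Every isometry of a finite-dimensional space is semisimple. By inducing, Theorem 4.4 therefore shows that a homomorphism to $\mathbb Z$ from a finite-index subgroup of $\Gamma$ vanishes on the inner automorphisms in that subgroup; compare [RVI].

**Corollary 4.5.** *Let $Q$ be a quotient of $\mathrm{Aut}(F_3)$, and let $N$ be the image of $\mathrm{Inn}(F_3)$.*

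1. *If the image of $A$ is finite, or more generally has property (T), then $(Q,N)$ has relative property (T).*
2. *If the Nielsen move has finite order in $Q$ and $N$ has finite index, then $Q$ has property (T).*

*Proof.* A group with property (T) has a spectral gap in every representation, so (1) follows from Theorem 4.1.

For (2), we use [Sha, Theorem 6.1]: a finitely generated group without property (T) has an affine isometric action on a Hilbert space with no almost fixed points. In any action of $Q$, the Nielsen move has a fixed point, so $N$ has almost fixed points by Theorem 4.4. Averaging these over coset representatives of $N$ gives almost fixed points for $Q$. ∎

**Corollary 4.6.** *For each $\kappa$ there is $\epsilon>0$ with the following property. Let $\mathcal O$ be a connected component of the Nielsen graph of generating triples of a group $G$. Suppose that, for every $(g_1,g_2,g_3)\in\mathcal O$, the group $\langle g_1,g_2\rangle$ is finite and $A$ has a spectral gap with constant $\kappa$ in its regular representation. Then every $f\in\ell^2(\mathcal O)$ orthogonal to the conjugation-invariant functions is moved by at least $\epsilon\|f\|$ by some standard generator of $\Gamma$. If $G$ is infinite, then $\mathcal O$ is non-amenable.*

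*Proof.* The $A$-orbit of a triple is a quotient of the $A$-set $\langle g_1,g_2\rangle$. So $A$ has a spectral gap with constant $\kappa$ in $\ell^2(\mathcal O)$, and hence in the orthogonal complement of the $F$-invariant vectors. If no $\epsilon$ existed, a direct sum of such complements would contradict Theorem 4.1.

Suppose that $\ell^2(\mathcal O)$ contains a nonzero conjugation-invariant function. Then the centre of $G$ has finite index, so $[G,G]$ is finite by Schur's theorem. Since $G$ is generated by three elements of finite order, $G$ is finite. Thus, for infinite $G$, the bound holds on all of $\ell^2(\mathcal O)$. ∎

**Remark 4.7.** Conjecture 1.1 remains open. By Theorem 4.1, a representation that violates it must contain almost $A$-invariant vectors orthogonal to $H^A$. By Theorem 4.4, in any affine action where $F$ has no almost fixed points, the Nielsen move fails to attain its minimal displacement. We do not know how to exclude either possibility.
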